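\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HK}{\mathcal{HK}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lc}{\mathord{\llcorner}}
\newcommand{\uc}{\mathord{\urcorner}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Regionally proximal relations: an elementary proof]{An elementary proof that the nilpotent regionally proximal relations are equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nilpotent regionally proximal relation, minimal system, dynamical cube, face cube group, equivalence relation.}
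\subjclass[2020]{37B05, 37B20}

\begin{abstract}
Glasner, Gutman and Ye proved that for a minimal action of an arbitrary group on a compact Hausdorff space, the nilpotent regionally proximal relation of every order is a closed invariant equivalence relation. We give a short, self-contained proof of this theorem which needs no enveloping semigroups, ultrafilters or structure theory. It is an induction on the dimension of the cubes, and it rests on compactness and on the fact that the boundary of an open set is nowhere dense. The same induction yields the minimality theorems for the Host--Kra and face cube groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General background}

By the work of Ellis and Gottschalk \cite{EG60}, the maximal equicontinuous factor of a system $(G,X)$ is obtained by collapsing the closed invariant equivalence relation generated by the regionally proximal relation $\RP(X)$. For minimal actions of abelian groups $\RP(X)$ is already transitive (Veech \cite{V68}), whereas for general groups it need not be (McMahon \cite{M76}).

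The higher order relations $\RP^{[d]}(X)$ are due to Host, Kra and Maass \cite{HKM10}, who established their transitivity for minimal distal $\mathbb Z$-systems. Shao and Ye \cite{SY12} treated all minimal abelian actions by means of the structure theory of minimal systems, and Glasner \cite{G14} replaced that theory by enveloping semigroup arguments. Glasner, Gutman and Ye \cite{GGY18} then defined relations $\NRP^{[d]}(X)$ for an arbitrary acting group, agreeing with $\RP^{[d]}(X)$ for minimal abelian actions, and proved that they are equivalence relations for every minimal system.

Other approaches have since appeared for commutative actions. \'Alvarez and Donoso \cite{AD25} derive the theorem for $\mathbb Z$-actions from the distal case by working in the universal minimal system. \'Alvarez \cite{A26} describes $\RP^{[d]}(X)$ for abelian groups through a higher order $\tau$-topology. Blahodatna, Detmold, Glasscock and Le \cite{BDGL26} prove the case $d=1$ for commutative semigroups, adapting the method of \cite{GGY18} with ultrafilters.

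In this article we prove the theorem of \cite{GGY18}, in its full generality, directly from the definitions. As in \cite{SY12,GGY18}, the essential point is that face transformations can bring any dynamical cube arbitrarily close to a constant one. In \cite{GGY18} this is Corollary 4.11. It is reached through two minimality theorems proved with minimal idempotents (Propositions 4.6 and 4.8 there), an ordered product decomposition of the Host--Kra group (Lemma A.3 and Proposition A.4), and a further argument in a minimal left ideal of an enveloping semigroup (Lemma 4.9). We replace all of these by a single induction, in which the minimality needed at each step is supplied by the step before.

The idea is the following. View a $(d+1)$-cube as a pair of $d$-cubes, its floor and its ceiling. Let $U$ be a neighborhood of a constant $d$-cube, and let $W$ be the open set of $d$-cubes which can be carried into $U$ by transformations acting on the ceiling alone. If the floor lies in $U$, then the ceiling lies in $\ol W$, so the only obstruction is the boundary of $W$. By compactness, finitely many transformations suffice to bring all possible floors into $U$. Hence only finitely many translates of the boundary matter, and the ceiling can be moved off them beforehand.

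The induction on floors and ceilings, and the passage from the statement about cubes to the equivalence relation, follow \cite{SY12,GGY18}. Lemma \ref{lem:groups} consists of standard facts on cube groups (cf.\ \cite[Chapter 6]{HK18}). Avoiding finitely many boundaries is a finite form of the familiar device of passing to a continuity point of a semicontinuous set-valued map, which appears in \cite{G94} and \cite[Theorem 4.16]{GGY18}. Lemma \ref{lem:cubes}(2) says that the ceiling lies in a prolongation of the floor; prolongations were applied to $\RP(X)$ by Auslander and Guerin \cite{AG97}. What is new, to our knowledge, is the inductive step in the proof of Theorem \ref{thm:constant}. No result from the works cited is used in the proofs.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:nrp} defines the relations, records the elementary properties of cubes and states the main theorem. The induction is carried out in Section \ref{sec:minimal}, and the main theorem is deduced in Section \ref{sec:equivalence}.

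\section{Preliminaries}\label{sec:prelim}

\subsection{Systems}

A \textbf{topological dynamical system} (t.d.s) $(G,X)$ is an action of a group $G$, with identity $\Id$, by homeomorphisms of a non-empty compact Hausdorff space $X$. It is \textbf{minimal} if every orbit is dense. We do not assume that $X$ is metrizable, and a topology on $G$, if there is one, plays no role.

\subsection{Configurations and faces}

For a set $A$ and $d\geq1$, let $A^{[d]}$ be the set of maps $\{0,1\}^d\to A$, and let $a^{[d]}$ be the constant map with value $a\in A$. The group $G^{[d]}$ acts coordinatewise on the compact space $X^{[d]}$. As $V$ runs over the open neighborhoods of $x\in X$, the sets $V^{[d]}$ form a neighborhood base at $x^{[d]}$.

A \textbf{hyperface} of $\{0,1\}^d$ is a set $\{\omega:\omega_i=\alpha\}$ with $1\le i\le d$ and $\alpha\in\{0,1\}$. It is \textbf{upper} if $\alpha=1$. We write $c\in A^{[d+1]}$ as a pair $(a,b)\in A^{[d]}\times A^{[d]}$, where the \textbf{floor} $a$ and the \textbf{ceiling} $b$ are the restrictions of $c$ to $\{\omega_{d+1}=0\}$ and $\{\omega_{d+1}=1\}$ respectively. In particular $c(\vec0)=a(\vec0)$.

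\section{Cubes and the relations $\NRP^{[d]}(X)$}\label{sec:nrp}

\subsection{Cube groups}

For $g\in G$ and a hyperface $F$, let $[g]_F\in G^{[d]}$ be equal to $g$ on $F$ and to $\Id$ elsewhere. These elements generate the \textbf{Host--Kra cube group} $\HK^{[d]}$. Put
\begin{align*}
\F^{[d]}&=\{f\in\HK^{[d]}: f(\vec0)=\Id\},\\
\Nc^{[d]}&=\{h\in G^{[d]}:(\Id^{[d]},h)\in\HK^{[d+1]}\}.
\end{align*}
The group $\F^{[d]}$ is the \textbf{face cube group}.\footnote{It is usually defined as the group $\F'$ generated by the $[g]_F$ with $F$ upper. The two definitions agree, although the main theorem does not depend on this. Indeed, the constants $g^{[d]}$ normalize $\F'$ and together with it generate $\HK^{[d]}$. So each $\gamma\in\HK^{[d]}$ equals $g^{[d]}f$ with $f\in\F'$, and then $g=\gamma(\vec0)$.} The group $\Nc^{[d]}$ consists of the transformations that may be applied to a ceiling while the floor stays fixed.

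\begin{lem}\label{lem:groups}
Let $d\geq1$.
\begin{enumerate}
\item $g^{[d]}\in\HK^{[d]}$ for all $g\in G$. Every $\gamma\in\HK^{[d]}$ has the form $g^{[d]}f$ with $g\in G$ and $f\in\F^{[d]}$.
\item If $\gamma\in\HK^{[d]}$, then $(\gamma,\gamma)\in\HK^{[d+1]}$. If $(\gamma,\gamma')\in\HK^{[d+1]}$, then $\gamma,\gamma'\in\HK^{[d]}$ and $\gamma'\gamma^{-1}\in\Nc^{[d]}$.
\item $\Nc^{[d]}$ is a normal subgroup of $\HK^{[d]}$ which contains $g^{[d]}$ for all $g\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $g^{[d]}=[g]_F[g]_{F^c}$ for any hyperface $F$. Given $\gamma$, take $g=\gamma(\vec0)$.

(2) The generators of $\HK^{[d+1]}$ are the elements
\[
([g]_F,[g]_F),\qquad (g^{[d]},\Id^{[d]}),\qquad (\Id^{[d]},g^{[d]}),
\]
where $g\in G$ and $F$ is a hyperface of $\{0,1\}^d$. Thus the homomorphism $\gamma\mapsto(\gamma,\gamma)$ maps $\HK^{[d]}$ into $\HK^{[d+1]}$, and the floor and ceiling homomorphisms map $\HK^{[d+1]}$ into $\HK^{[d]}$. Finally, $(\Id^{[d]},\gamma'\gamma^{-1})=(\gamma,\gamma')(\gamma,\gamma)^{-1}$.

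(3) By (2), $\Nc^{[d]}\subset\HK^{[d]}$. Conjugating $(\Id^{[d]},h)$ by $(\gamma,\gamma)$ gives normality, and $(\Id^{[d]},g^{[d]})$ is one of the generators above.
\end{proof}

\subsection{Dynamical cubes}

The space of \textbf{dynamical cubes} of dimension $d$ is
\[
C^{[d]}=C^{[d]}_G(X)=\ol{\{\gamma x^{[d]}:\gamma\in\HK^{[d]},\ x\in X\}}\subset X^{[d]}.
\]
It is compact and $\HK^{[d]}$-invariant. For $x\in X$ let $C^{[d]}_x=\{c\in C^{[d]}:c(\vec0)=x\}$. This set is compact and $\F^{[d]}$-invariant.

\begin{lem}\label{lem:cubes}
Let $(G,X)$ be a minimal t.d.s and $d\geq1$.
\begin{enumerate}
\item $C^{[d]}=\ol{\HK^{[d]}x^{[d]}}$ for every $x\in X$.
\item If $(a,b)\in C^{[d+1]}$, then $a,b\in C^{[d]}$. If moreover $a$ lies in an $\Nc^{[d]}$-invariant relatively open set $W\subset C^{[d]}$, then $b\in\ol W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The right-hand side is closed and $\HK^{[d]}$-invariant. It contains $(gx)^{[d]}$ for all $g\in G$, hence every constant configuration.

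(2) The cube $(a,b)$ is the limit of a net $(a_i,b_i)=(\gamma_ix_i^{[d]},\gamma_i'x_i^{[d]})$ with $(\gamma_i,\gamma_i')\in\HK^{[d+1]}$. By Lemma \ref{lem:groups}(2), $a_i,b_i\in C^{[d]}$ and $b_i\in\Nc^{[d]}a_i$. So $a,b\in C^{[d]}$. If $a\in W$, then eventually $a_i\in W$, and therefore $b_i\in W$.
\end{proof}

\subsection{The relations}

For $x,y\in X$, let $\lc^{[d]}(x,y)\in X^{[d]}$ be equal to $y$ at $\vec1$ and to $x$ elsewhere. Let $\uc^{[d]}(x,y)$ be equal to $x$ at $\vec0$ and to $y$ elsewhere.

\begin{defn}[{\cite[Definition 3.6]{GGY18}}]
For $d\geq1$, the \textbf{nilpotent regionally proximal relation of order $d$} is
\[
\NRP^{[d]}(X)=\{(x,y)\in X\times X:\lc^{[d+1]}(x,y)\in C^{[d+1]}\}.
\]
\end{defn}

The reflection $\omega\mapsto\vec1-\omega$ permutes the hyperfaces, so composition with it preserves $\HK^{[d+1]}$ and hence $C^{[d+1]}$. Consequently
\begin{equation}\label{eq:reflect}
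(x,y)\in\NRP^{[d]}(X)\iff\uc^{[d+1]}(y,x)\in C^{[d+1]}.
\end{equation}

Our goal is the following result, which is \cite[Theorem 3.8]{GGY18}.

\begin{thm}\label{thm:main}
For every minimal t.d.s $(G,X)$ and every $d\geq1$, the relation $\NRP^{[d]}(X)$ is a closed $G$-invariant equivalence relation.
\end{thm}

\section{Minimality for the cube groups}\label{sec:minimal}

\subsection{Approaching a constant cube}

The next theorem is the core of the proof.

\begin{thm}\label{thm:constant}
Let $(G,X)$ be a minimal t.d.s, $d\geq1$ and $x\in X$. Then $x^{[d]}\in\ol{\F^{[d]}c}$ for every $c\in C^{[d]}_x$.
\end{thm}

\begin{proof}
We use induction on $d$. Since $\F^{[1]}=\{\Id\}\times G$, the case $d=1$ is the minimality of $(G,X)$. Assume the theorem holds in dimension $d$, for all points of $X$. Then every $\HK^{[d]}$-orbit closure in $C^{[d]}$ contains a constant configuration, so by Lemma \ref{lem:cubes}(1),
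\begin{equation}\label{eq:dense}
\text{every $\HK^{[d]}$-orbit in $C^{[d]}$ is dense in $C^{[d]}$.}
\end{equation}

Let $(a,b)\in C^{[d+1]}_x$, so that $a\in C^{[d]}_x$ and $b\in C^{[d]}$. Let $V$ be an open neighborhood of $x$. We have to move $(a,b)$ into $V^{[d+1]}$ by an element of $\F^{[d+1]}$. All topological notions below are relative to $C^{[d]}$. Consider the open sets
\[
U=V^{[d]}\cap C^{[d]}\qquad\text{and}\qquad W=\Nc^{[d]}U.
\]
By the induction hypothesis, the open sets $f^{-1}U$ with $f\in\F^{[d]}$ cover the compact set $C^{[d]}_x$. Choose $f_1,\dots,f_m\in\F^{[d]}$ with
\begin{equation}\label{eq:cover}
C^{[d]}_x\subset f_1^{-1}U\cup\dots\cup f_m^{-1}U,
\end{equation}
and put
\[
B=f_1^{-1}(\partial W)\cup\dots\cup f_m^{-1}(\partial W),\qquad\text{where }\partial W=\ol W\setminus W.
\]
The boundary of an open set is closed and nowhere dense, hence so is the finite union $B$. Moreover $B$ is $\Nc^{[d]}$-invariant, because $\partial W$ is $\Nc^{[d]}$-invariant and $\Nc^{[d]}$ is normal in $\HK^{[d]}$.

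\smallskip
\emph{Step 1: moving the ceiling off $B$.} By \eqref{eq:dense} there is $\gamma\in\HK^{[d]}$ with $\gamma b\notin B$. Write $\gamma=g^{[d]}f$ with $g\in G$ and $f\in\F^{[d]}$. As $g^{[d]}\in\Nc^{[d]}$ preserves $B$, we have $fb\notin B$.

\smallskip
\emph{Step 2: moving the floor into $U$.} Since $fa\in C^{[d]}_x$, by \eqref{eq:cover} there is $j$ such that $k=f_jf\in\F^{[d]}$ satisfies $ka\in U$. By Step 1, $kb\notin\partial W$.

\smallskip
\emph{Step 3: moving the ceiling into $U$.} As $(k,k)\in\HK^{[d+1]}$, we have $(ka,kb)\in C^{[d+1]}$. The floor of this cube lies in $U\subset W$, so $kb\in\ol W$ by Lemma \ref{lem:cubes}(2). Hence $kb\in W$, which means that $hkb\in U$ for some $h\in\Nc^{[d]}$.

\smallskip
The element $(k,hk)=(\Id^{[d]},h)(k,k)$ belongs to $\HK^{[d+1]}$, and its value at $\vec0$ is $k(\vec0)=\Id$. Thus it belongs to $\F^{[d+1]}$, and it sends $(a,b)$ into $U\times U\subset V^{[d+1]}$.
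\end{proof}

\subsection{Minimal subsystems}

We note in passing that Propositions 4.6 and 4.8 and Theorem 4.10 of \cite{GGY18} are now immediate. They will not be needed in Section \ref{sec:equivalence}.

\begin{cor}
Let $(G,X)$ be a minimal t.d.s and $d\geq1$. Then $(\HK^{[d]},C^{[d]})$ is minimal, and for each $x\in X$ the set $\ol{\F^{[d]}x^{[d]}}$ is the unique minimal subsystem of $(\F^{[d]},C^{[d]}_x)$.
\end{cor}

\begin{proof}
The first assertion is \eqref{eq:dense}. By Theorem \ref{thm:constant}, every non-empty closed $\F^{[d]}$-invariant subset of $C^{[d]}_x$ contains $x^{[d]}$, hence contains $\ol{\F^{[d]}x^{[d]}}$. This gives the second assertion.
\end{proof}

\section{$\NRP^{[d]}(X)$ is an equivalence relation}\label{sec:equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $C^{[d+1]}$ is closed, is invariant under every $g^{[d+1]}$, and contains the constant configurations. Therefore $\NRP^{[d]}(X)$ is closed, $G$-invariant and reflexive. We claim that
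\begin{equation}\label{eq:euclid}
(x,y),(x,z)\in\NRP^{[d]}(X)\ \Longrightarrow\ (y,z)\in\NRP^{[d]}(X).
\end{equation}
Indeed, by \eqref{eq:reflect} both $\uc^{[d+1]}(y,x)$ and $\uc^{[d+1]}(z,x)$ lie in $C^{[d+1]}$. Theorem \ref{thm:constant} provides a net $f_i\in\F^{[d+1]}$ with $f_i\,\uc^{[d+1]}(y,x)\to y^{[d+1]}$. Thus $f_i(\omega)x\to y$ for each $\omega\neq\vec0$, while $f_i(\vec0)=\Id$. It follows that
\[
f_i\,\uc^{[d+1]}(z,x)\longrightarrow\uc^{[d+1]}(z,y).
\]
So $\uc^{[d+1]}(z,y)\in C^{[d+1]}$, and \eqref{eq:reflect} gives $(y,z)\in\NRP^{[d]}(X)$.

Taking $z=x$ in \eqref{eq:euclid} proves symmetry. If $(x,y)$ and $(y,z)$ lie in $\NRP^{[d]}(X)$, then so do $(y,x)$ and $(y,z)$, and \eqref{eq:euclid} yields $(x,z)\in\NRP^{[d]}(X)$. This proves transitivity.
\end{proof}

\end{document}
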